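# Quantum Limit on the Neutron-star Radius from a Population of Postmerger Signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many neutron-star binaries are needed to measure the neutron-star radius from their postmerger gravitational waves, and how precise the measurement can then be, when both the analysis and the readout of a lossy interferometer are optimal. For sources uniform in volume, unknown postmerger phases and worst-case signal statistics, we prove closed-form bounds for every quantum protocol and construct measurements that attain them. Let $\ell$ be the optical loss and $\epsilon$ the ratio of classical to shot-noise power. Entangled light and photon counting reduce the asymptotic number of binaries by a factor $\sqrt{1+\ell/\epsilon}$ relative to any analysis of squeezed-light strain data, and by $(1+\epsilon)/(\ell+\epsilon)$ relative to any readout with vacuum input. These factors do not depend on the waveform and cannot be improved. For $\ell=0.1$ and $\epsilon=10^{-3}$ both are about ten, and the statistical error in the radius falls by a factor of about three, provided the idler beam is nearly lossless. On ordinary strain data, our estimator has 1.8 times the information of the best unweighted power stack.

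*Introduction.* Unless it collapses promptly, the remnant of a binary neutron star (BNS) merger emits gravitational waves for tens of milliseconds at a dominant frequency $f_2$ of a few kilohertz. Quasi-universal relations tie $f_2$ to the masses and the radius $R$ of the stars, and hence to the equation of state (EOS) [1,2]. Most postmerger signals, however, will have a signal-to-noise ratio (SNR) well below one.

Bose et al. [3] proposed to stack the spectra of many such signals. They estimated that 100 BNSs between 100 and 300 Mpc would give $R$ to 2–5% for stiff EOSs and 7–12% for soft ones. Later work has improved both the analysis and the readout, without establishing how far these improvements can go.

In this *Letter*, we find the limit and show how to reach it. Two quantities matter. The first is the number of BNSs needed to locate the postmerger peak at all. The second is the precision on $R$ once the peak is located. We compute both for strain data, for readouts with vacuum input, and for the most general quantum protocol.

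Several groups have studied the analysis of strain data. Yang et al. [4] compared power stacking with coherent stacking, which requires simulations to predict the postmerger phase. Criswell et al. [5] combined morphology-independent posteriors hierarchically and forecast a 22% narrower radius interval after four years at A+ sensitivity (see also [6]). Our bounds cover every such analysis in which the phases are unknown.

Payne et al. [7], following McCuller [8], have instead changed the readout. They noted that the information in weak strain signals scales as the fourth power of the SNR, and reported a roughly twofold better radius from photon counting. Gardner et al. [9] treated the frequency of a single event with vacuum input. For sensing the strength of a stationary noise under loss, two-mode squeezing is known to be optimal [10–12], and we take our receiver from that work. Our contribution is the solution of the population problem, with matching bounds, and the resulting gain over both earlier readouts.

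*Postmerger waveforms and readout.* We consider a tuned interferometer in the kilohertz band, where radiation pressure is negligible. We expand the dark-port field in real orthonormal temporal modes, whose quadratures obey $[x,p]=2i$ and have unit vacuum variance. For each mode,

$$
\begin{aligned}
x_{\rm out}&=\sqrt{1-\ell}\,x_{\rm in}+\sqrt\ell\,x_v+\sqrt\epsilon\,n+s,\\
p_{\rm out}&=\sqrt{1-\ell}\,p_{\rm in}+\sqrt\ell\,p_v .
\end{aligned}\tag{1}
$$

Here $v$ is the vacuum admitted by the loss, $n$ is an independent unit normal variable, and $s$ is the signal. We take $0<\ell<1$ and $\epsilon>0$ constant across the band. A protocol may use any input states, ancillas, feedback and quantum memory, and it knows the parameters measured from each inspiral. Define

$$
X:=\frac{\sqrt\ell\,x_v+\sqrt\epsilon\,n+s}{\sqrt{\ell+\epsilon}},\qquad P:=p_v,\qquad \mu^2:=\frac{\ell}{\ell+\epsilon}. \tag{2}
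$$

The noise in $X$ and in $P$ has unit variance, and $[X,P]=2i\mu$. Equation (1) mixes the input on a beam splitter with the canonical mode $(X/\mu,P)$, whose state does not depend on the input. Every protocol is therefore equivalent to some measurement on the modes (2) [10].

Conversely, these modes can be recovered. We inject one beam of a two-mode squeezed vacuum, with squeezing parameter $r$, and keep the idler $b$. A second two-mode squeezer then forms

$$
\frac{a_{\rm out}-\sqrt{1-\ell}\,\tanh r\;b^\dagger}{\sqrt{\ell_r}},\qquad \ell_r:=\ell+\frac{1-\ell}{\cosh^2 r}. \tag{3}
$$

This is exactly the mode (2) with $\ell$ replaced by $\ell_r$, which tends to $\ell$ at large $r$. Derivations of this and all later results are in the supplemental material.

The earlier readouts are special cases. Vacuum input corresponds to $r=0$, i.e., $\ell_r=1$. Strain data, even with infinite squeezing, give $X$ alone, which corresponds to setting $\mu=0$ at fixed SNR.

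Let $h$ be the vector of signal components $s/\sqrt{\ell+\epsilon}$. It is independent between events, has zero mean because the phase is unknown, and satisfies

$$
\langle hh^T\rangle=\rho^2k(R),\qquad {\rm Tr}\,k=1,\qquad \langle|h|^4\rangle\le3\rho^4 . \tag{4}
$$

Here $\rho$ is the rms postmerger SNR predicted from the inspiral. The known, finite-rank matrix $k$ can describe several peaks, beats, waveform uncertainty and errors in the masses. Any distribution obeying (4) is allowed, and the Gaussian one turns out to be the worst case. For a known waveform, such as the fits of Ref. [3],

$$
h=\rho A\,[u_1(R)\cos\phi+u_2(R)\sin\phi],\qquad k=\Pi/2. \tag{5}
$$

The orthonormal vectors $u_{1,2}$ are its two phases, and $\Pi$ projects onto their plane. The phase $\phi$ is uniform, and the amplitude has $\langle A^2\rangle=1$. A fixed amplitude has $A=1$, while a Rayleigh amplitude makes $h$ Gaussian.

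*Radius measurement from a single BNS.* For the waveform (5), let $\sigma^2:={\rm Tr}\,\Pi'^2/4$, where a prime denotes $\partial/\partial\ln R$. A narrow line of rms duration $\Delta t$ has $\sigma=2\pi\Delta t\,|f_2'|$. Our first result is that, at every SNR, the largest Fisher information on $\ln R$ that a protocol can guarantee for all amplitude distributions is

$$
J=w\,\sigma^2\rho^2,\qquad w:=\frac{\rho^2}{\rho^2+2(1-\mu^4)}. \tag{6}
$$

It is attained by measuring, at a trial radius $R_0$,

$$
Q:=\tfrac12\left(X^T\Pi'X+\mu^2P^T\Pi'P\right), \tag{7}
$$

and combining the events as

$$
\ln\hat R=\ln R_0+\frac{\sum_i w_iQ_i}{\sum_i J_i}. \tag{8}
$$

This estimator is locally unbiased, with variance exactly $1/\sum_iJ_i$ for every amplitude distribution. For Rayleigh amplitudes no locally unbiased protocol does better. As usual in local estimation, $R_0$ is supplied by an earlier, coarse measurement [13].

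For a narrow line, $Q$ is proportional to the difference of the photon counts in two filters on either side of $f_2$, a temporal analogue of the mode sorting of Ref. [14]. For strain data, Eq. (8) is a weighted power stack. The usual Fisher-matrix value $\sigma^2\rho^2$ is then too large by a factor $1+2/\rho^2$.

Knowing that the amplitude is fixed helps little. For $A=1$, every protocol obeys

$$
J_{A=1}\le\sigma^2\rho^2\left[1+\frac{1-\mu^2}{e^{\rho^2/2}-1}\right]^{-1}. \tag{9}
$$

*Radius measurement from a BNS population.* We take a Poisson catalog uniform in volume, with on average $N_1/\rho^3$ events louder than $\rho$. Thus $N_1$ is the expected number with $\rho>1$, and it is proportional to the observing time divided by $(\ell+\epsilon)^{3/2}$. For a common $\sigma$, the mean total information is

$$
\mathcal I=\int_0^\infty\frac{3N_1}{\rho^4}\,J\,d\rho=\frac{3\pi\,\sigma^2N_1}{2\sqrt{2(1-\mu^4)}}, \tag{10}
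$$

and $\Delta R/R=\mathcal I^{-1/2}$ for a large catalog. By Eq. (9), fixed amplitudes can raise $\mathcal I$ by at most a factor $\sqrt2$, or $2/\sqrt\pi\simeq1.13$ for strain data. On strain data, Eq. (8) has $\pi/\sqrt3\simeq1.81$ times the information of an unweighted power stack with the best SNR cut.

This precision is available only after the peak has been found. To describe the search, let $R$ take one of $M$ equally likely, resolved values. By resolved we mean that the matrices $k(R)$ have orthogonal supports, which we call channels. Their eigenvalues are taken to be the same for all values and events, but are otherwise arbitrary. Our second result is that the threshold for finding the right value is

$$
N_*=\frac{2\sqrt{1-\mu^2}}{\pi\,{\rm Tr}\,k^{3/2}}\,\ln M . \tag{11}
$$

More precisely, for Gaussian $h$ and any $M$, every protocol has a success probability

$$
\mathcal P\le\frac{N_1}{N_*}+\frac{\ln2}{\ln M}. \tag{12}
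$$

Conversely, if $N_1/N_*>1$ is held fixed as $M\to\infty$, a single protocol achieves $\mathcal P\to1$ for all distributions obeying (4). That protocol measures the events jointly. Counting photons event by event raises the threshold by at most a factor $(1+\sqrt{1-\mu^2})^{1/2}$, which is 1.05 for $\epsilon/\ell=0.01$.

The minimum observing time $T$ therefore scales as $(\ell+\epsilon)\sqrt\epsilon$. Applying Eq. (11) to the two earlier readouts gives

$$
\frac{T_{\rm strain}}{T}=\sqrt{1+\frac\ell\epsilon},\qquad \frac{T_{\rm vacuum}}{T}=\frac{1+\epsilon}{\ell+\epsilon}. \tag{13}
$$

Both ratios exceed one for all $\ell$ and $\epsilon$. The matrix $k$ has cancelled, so the gain is the same for soft and stiff EOSs and for equal and unequal masses.

| Method | $\mathcal I/(\sigma^2N_1)$ | $N_*/\ln M$ |
|---|---|---|
| Strain data, events with $\rho>5$ only | $\le0.60$ | |
| Strain data, best unweighted power stack | 1.84 | |
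| Strain data, best possible | 3.33 (3.76) | 0.90 |
| Vacuum input, best possible | 2.39 (3.38) | 0.89 |
| Entangled, $r\to\infty$, 1% idler loss | 4.0 | 0.57 |
| Entangled, $r\to\infty$, 0.1% idler loss | 11.1 | 0.19 |
| Entangled, 15 dB, lossless idler | 11.5 | 0.18 |
| Quantum limit | 23.7 (33.6) | 0.090 |

TABLE I. Information and threshold for the waveform (5), with the illustrative values $\ell=0.1$ and $\epsilon=10^{-3}$. In every row $N_1$ is counted with the noise $\ell+\epsilon$, so all rows refer to the same catalog. Strain data are given infinite squeezing. Parentheses show upper bounds for fixed amplitudes.

Table I shows that the quantum limit needs ten times fewer BNSs than either earlier readout. Its radius error is 2.7 times smaller than with strain data and 3.2 times smaller than with vacuum input. For fixed amplitudes, Eq. (8) still has more than six times the information available to either.

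The threshold matters for the population of Ref. [3]. The H4 binary considered there has an orientation-averaged network SNR of $85\,{\rm Mpc}/d$ at distance $d$. Take ten values of $f_2$ evenly spaced over the range 2.22–3.22 kHz of that work, and give each this SNR. With 100 BNSs and unknown phases, no analysis of the unsqueezed strain data finds the right value with probability above 70%. An accuracy of $\pm50$ Hz at 90% confidence thus cannot hold across the range.

With the receiver (3) at large $r$, the noise values of Table I and orthogonal channels, the same 100 BNSs give the wrong value with probability below $10^{-4}$. Part of this change comes from the lower noise, which squeezing also provides. Equation (13) isolates the gain beyond squeezing.

*Conclusions.* We have found the threshold and the precision with which a population of postmerger signals determines the neutron-star radius. For strain data, the weighted stack (8) is optimal in the worst case, and for fixed amplitudes no analysis has more than 13% more information. Larger gains require a different readout, and entangled light with photon counting attains the largest that the model (1) allows.

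Our results have three main limitations. First, the receiver is beyond present technology. It needs narrow optical filters set from the inspiral, and an idler loss of 1% already reduces the gain in threshold from 10 to 1.6. Second, Eq. (11) is sharp only for large $M$ and worst-case statistics, whereas a realistic search has tens of channels. Third, the closed forms assume Euclidean geometry and a matrix $k$ that does not change with distance. At the quantum limit in Table I, half the information comes from $\rho<0.2$, where redshift errors can matter. The single-event formulas should then be summed over a realistic catalog, which we have not done.

Finally, all errors quoted here are statistical and exclude the tidal information in the inspiral. No readout reduces the systematic error of the quasi-universal relations, which will have to come down through better simulations.

## Supplemental material

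This Appendix derives the results stated in the main text. We use the annihilation operator $a:=(X+iP)/(2\sqrt\mu)$, in terms of which the noise state $\omega_0$ of a mode is thermal. Its mean occupation and Boltzmann factor are

$$
\bar n=\frac{1-\mu}{2\mu},\qquad z=\frac{1-\mu}{1+\mu}.
$$

A signal component $h$ displaces $a$ by $h/(2\sqrt\mu)$.

*The receiver.* Write $a_{\rm in}=c_1\cosh r+c_2^\dagger\sinh r$ and $b=c_2\cosh r+c_1^\dagger\sinh r$, with $c_{1,2}$ in vacuum. Then $a_{\rm in}-b^\dagger\tanh r=c_1/\cosh r$, and the numerator of Eq. (3) equals

$$
\frac{\sqrt{1-\ell}}{\cosh r}\,c_1+\sqrt\ell\,a_v+\frac{\sqrt\epsilon\,n+s}{2}.
$$

The first two terms are $\sqrt{\ell_r}$ times a vacuum mode, as claimed.

If the idler suffers a loss $\ell_b<\ell$, we divide its coefficient in Eq. (3) by $\sqrt{1-\ell_b}$ and renormalize. As $r\to\infty$, the vacuum terms become $\sqrt\ell\,a_v-\sqrt\kappa\,b_v^\dagger$, where $b_v$ is a further vacuum mode and $\kappa:=(1-\ell)\ell_b/(1-\ell_b)$. The output again has the form (2), now with noise power $\ell+\kappa+\epsilon$ and

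$$
\mu^2=\frac{(\ell-\kappa)^2}{(\ell+\kappa)(\ell+\kappa+\epsilon)}.
$$

These substitutions give the lossy rows of Table I.

*Fisher information.* We use the following result [15]. Let a zero-mean Gaussian state have symmetrized covariance $\Gamma$ and commutators $[\xi_a,\xi_b]=2i\Omega_{ab}$. Its symmetric logarithmic derivative is $\xi^T\mathcal B\xi$ minus its mean, where $\Gamma'=2(\Gamma\mathcal B\Gamma+\Omega\mathcal B\Omega)$. Its quantum Fisher information is ${\rm Tr}\,\mathcal B\Gamma'$. This quantity adds over independent events and bounds the Fisher information of every measurement [16].

For Gaussian $h$ we have $\Gamma={\rm diag}(1+K,1)$, with $K:=\rho^2k$. The solution is $\mathcal B={\rm diag}(B,\mu^2B)$, where $K'=2[(1+K)B(1+K)-\mu^4B]$. In the eigenbasis of $K$, with eigenvalues $\lambda_a$,

$$
J={\rm Tr}\,BK'=\frac12\sum_{a,b}\frac{(K'_{ab})^2}{(1+\lambda_a)(1+\lambda_b)-\mu^4}. \tag{S1}
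$$

Now measure $L:=X^TBX+\mu^2P^TBP$ for any distribution obeying (4). Its mean has slope ${\rm Tr}\,BK'=J$. At fixed $h$, its mean is $h^TBh$ plus a constant, and Wick's theorem gives the variance $2(1-\mu^4){\rm Tr}\,B^2+4h^TB^2h$. Averaging over $h$,

$$
{\rm Var}\,L=J+{\rm Var}(h^TBh)-2\,{\rm Tr}\,BKBK. \tag{S2}
$$

For the waveform (5), differentiating $\Pi^2=\Pi$ shows that $\Pi'$ only connects the signal plane, where $\lambda=\rho^2/2$, to its complement, where $\lambda=0$. Hence Eq. (S1) reduces to Eq. (6), with $B=w\Pi'/2$ and $L=wQ$. Since $\Pi B\Pi=0$, the last two terms of Eq. (S2) vanish for every amplitude distribution. Also $\langle Q\rangle=0$ at $R=R_0$, because ${\rm Tr}\,\Pi'={\rm Tr}\,\Pi'\Pi=0$. This proves the statements about Eq. (8). The same algebra with $\mu=0$ gives the classical result for $X$ alone.

For general $k$, we have ${\rm Var}(h^TBh)\le3\rho^4\,{\rm Tr}\,B^2$ and $J\ge2(1-\mu^4){\rm Tr}\,B^2$. Thus $L$ attains Eq. (S1) to within a factor $1+3\rho^4/[2(1-\mu^4)]$.

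Equation (10) follows from $\int_0^\infty d\rho/(\rho^2+c)=\pi/(2\sqrt c)$. An unweighted power stack instead solves $\sum_iQ_i=0$, with $\mu=0$, over events with $\rho>\rho_c$. Its inverse variance for a large catalog is

$$
\sigma^2\frac{(\sum_i\rho_i^2)^2}{\sum_i(\rho_i^2+2)}=\sigma^2N_1\frac{9\rho_c}{3\rho_c^2+2}\le\left(\tfrac32\right)^{3/2}\sigma^2N_1,
$$

with equality at $\rho_c^2=2/3$. The first row of Table I follows by integrating $J\le\sigma^2\rho^2$ over $\rho>5$.

*Fixed amplitudes.* Since $\phi$ is uniform, we may rotate $u_{1,2}$ with $R$ so that $v_j:=u_j'$ is orthogonal to their plane. Then $|v_1|^2+|v_2|^2=2\sigma^2$. Revealing $\phi$ modulo $\pi/2$ can only increase the information. After a fixed rotation, $h=m(\pm u_1\pm u_2)$ with independent signs and $m:=\rho/\sqrt2$.

Let $\omega_\pm$ be $\omega_0$ displaced by $\pm m$ in $X$, and set $\bar\omega:=(\omega_++\omega_-)/2$ and $\Delta:=(\omega_+-\omega_-)/2$. The derivative of the state is a sum of two terms. Term $j$ is odd under the parity of mode $u_j$ and even under that of the other, so their informations add. Using $a\omega_0=z\omega_0a$ and omitting spectator modes, term $j$ is

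$$
\frac{m|v_j|}{2\sqrt\mu}\,(1-z)\,\Delta\otimes(a^\dagger\omega_0+\omega_0a),
$$

where the second factor acts on the mode along $v_j$.

A state $\omega$ with eigenvalues $q_\alpha$ has quantum Fisher information $2\sum_{\alpha\beta}|\omega'_{\alpha\beta}|^2/(q_\alpha+q_\beta)$ [16]. Summing over the photon number of the second mode, and using $\bar n+1=1/(1-z)$, gives $J_j=m^2|v_j|^2(1-z)G/\mu$. Here, in the eigenbasis of $\bar\omega$,

$$
G:=\sum_{\alpha,\beta}\frac{|\Delta_{\alpha\beta}|^2}{zq_\alpha+q_\beta}=\sup_Y\left[2\,{\rm Re}\,{\rm Tr}\,Y^\dagger\Delta-{\rm Tr}\,\bar\omega\,(zYY^\dagger+Y^\dagger Y)\right].
$$

The variational form shows that $G$ cannot decrease when $\omega_\pm$ are replaced by purifications, since the set of operators $Y$ then grows.

The root fidelity of $\omega_\pm$ is $e^{-m^2/2}$, so purifications with this overlap exist [17]. Their mixture has eigenvalues $q_\pm=(1\pm e^{-m^2/2})/2$, and $\Delta$ has only the two off-diagonal elements $\sqrt{q_+q_-}$. Therefore

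$$
G\le\frac{q_+q_-}{zq_++q_-}+\frac{q_+q_-}{q_++zq_-}=\frac{(1+z)(1-e^{-m^2})}{4z+(1-z)^2(1-e^{-m^2})}.
$$

Substituting for $z$ and summing over $j$ gives Eq. (9).

The inequality $1/(e^y-1)\ge1/y-1/2$ bounds Eq. (9) by $2\sigma^2\rho^4/[(1+\mu^2)\rho^2+4(1-\mu^2)]$. The population integral of this bound is $\sqrt2$ times Eq. (10). Strain data obey Eq. (9) for every $\mu>0$, and hence also as $\mu\to0$. The integral is then $3\sqrt{\pi/2}\,\sigma^2N_1$, which is $2/\sqrt\pi$ times Eq. (10).

*Lower bound on the threshold.* For Gaussian $h$, the state factorizes over events and over eigenmodes of $k$. A mode with signal variance $\lambda$ has $\lambda/(4\mu)$ extra photons and symplectic eigenvalue $\nu=\sqrt{1+\lambda}/\mu$. Its entropy satisfies $dS/d\nu={\rm artanh}(1/\nu)$. Its relative entropy with respect to $\omega_0$ is

$$
D(\lambda)=\frac{\lambda\,{\rm artanh}\,\mu}{2\mu}-S(\nu)+S(1/\mu).
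$$

Differentiating, we find

$$
\frac{dD}{d\lambda}=\frac12\int_0^1\frac{\lambda\,dt}{c_t(c_t+\lambda)},\qquad c_t:=1-\mu^2t^2. \tag{S3}
$$

At $\mu=0$ this reproduces the classical value $D=[\lambda-\ln(1+\lambda)]/2$.

For an eigenvalue $k_a$ of $k$, on average $N_1(k_a/\lambda)^{3/2}$ events have a variance above $\lambda$. Integrating by parts, the relative entropy $D_{\rm tot}$ of the whole catalog has mean

$$
\begin{aligned}
\langle D_{\rm tot}\rangle&=N_1{\rm Tr}\,k^{3/2}\int_0^\infty\frac{dD}{d\lambda}\frac{d\lambda}{\lambda^{3/2}}=\frac{\pi N_1}{2}{\rm Tr}\,k^{3/2}\int_0^1\frac{dt}{c_t^{3/2}}\\
&=\frac{\pi N_1{\rm Tr}\,k^{3/2}}{2\sqrt{1-\mu^2}}=\frac{N_1}{N_*}\ln M .
\end{aligned}\tag{S4}
$$

A protocol names the right value with probability $\mathcal P$. Applied to noise alone, with the same catalog of inspirals, it does so with probability $1/M$. Relative entropy cannot increase under measurement, so

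$$
\mathcal P\ln(M\mathcal P)+(1-\mathcal P)\ln\frac{1-\mathcal P}{1-1/M}\le\langle D_{\rm tot}\rangle. \tag{S5}
$$

The left side is at least $\mathcal P\ln M-\ln2$, which proves Eq. (12). Orthogonality of the channels was not used.

*Attaining the threshold.* We adapt the typical-subspace proof of the quantum Stein lemma [18]. Fix $N_1/N_*>1$. Choose a finite $r$ and a compact range of positive SNRs large enough that the retained events have $\langle D_{\rm tot}\rangle>(1+2\delta)\ln M$ for some $\delta>0$. By the law of large numbers, $D_{\rm tot}>(1+\delta)\ln M$ with probability tending to one.

In one channel, let $W_1$ and $W_0$ be the joint states of these events with a Gaussian signal and with no signal. Let $S_1$ be the entropy of $W_1$. The operators $-\ln W_1$ and $-\ln W_0$ are sums, over events, of quadratic functions of $X$ and $P$. In the true channel their means are therefore $S_1$ and $S_1+D_{\rm tot}$ for every distribution obeying (4), and their variances are $O(N_1)$.

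With $\theta:=N_1^{2/3}$, define the spectral projectors

$$
E_0:=\{-\ln W_0\ge S_1+D_{\rm tot}-\theta\},\qquad E_1:=\{-\ln W_1\le S_1+\theta\}.
$$

In each channel we measure $E_0$ and then $E_1$, and flag the channel if both succeed. By Chebyshev's inequality, the true channel passes each test with probability tending to one. It also passes them in succession, because $\|(1-E_1E_0)\psi\|\le\|(1-E_1)\psi\|+\|(1-E_0)\psi\|$ for a purification $\psi$ of its state.

Since ${\rm Tr}\,E_1\le e^{S_1+\theta}$, an empty channel is flagged with probability

$$
{\rm Tr}\,E_1E_0W_0E_0\le e^{-S_1-D_{\rm tot}+\theta}\,{\rm Tr}\,E_1\le e^{-D_{\rm tot}+2\theta}.
$$

The chance that any empty channel is flagged is thus at most $M^{-\delta}e^{2\theta}$, which tends to zero.

For strain data we flag a channel when the classical log-likelihood ratio $\ln(W_1/W_0)$ exceeds $D_{\rm tot}-\theta$. This statistic is also quadratic, so Chebyshev's inequality applies as before. Markov's inequality bounds the false-alarm probability by $e^{-D_{\rm tot}+\theta}$.

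For event-by-event counting, we measure $a^\dagger a$ in each eigenmode. In the true channel its mean is $\bar n+y$, with $y:=\lambda/(4\mu)$. We sum the counts with weights

$$
g(y):=\ln\left(1+\frac y{\bar n}\right)-\ln\left(1+\frac y{\bar n+1}\right),
$$

and flag the channel if the sum exceeds its mean under the signal minus $\theta$. The true channel again passes by Chebyshev's inequality.

In an empty channel the counts are geometric. The Chernoff bound then gives a false-alarm probability of at most $\exp[\theta-\sum C(y)]$, where

$$
C(y):=(\bar n+y)\,g-\ln\left(1+\frac y{\bar n+1}\right),\qquad \frac{dC}{dy}=g.
$$

Using $\int_0^\infty y^{-3/2}\ln(1+y/c)\,dy=2\pi/\sqrt c$, the mean of $\sum C$ over the whole catalog is

$$
\frac{2\pi N_1{\rm Tr}\,k^{3/2}}{(4\mu)^{3/2}}\left(\frac1{\sqrt{\bar n}}-\frac1{\sqrt{\bar n+1}}\right)=\frac{\langle D_{\rm tot}\rangle}{(1+\sqrt{1-\mu^2})^{1/2}}.
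$$

The truncation and union bound used above now give the factor quoted in the main text.

*The population of Ref. [3].* That work quotes a network postmerger SNR of 6.4 at 30 Mpc, which falls by a factor 2.26 on averaging over sky position and orientation. This gives an unsqueezed SNR $\rho_0=85\,{\rm Mpc}/d$. For 100 sources uniform in volume between 100 and 300 Mpc, $\langle\sum\rho_0^4\rangle=4.0$.

With a fixed amplitude and unknown phase, the likelihood ratio of one event is $e^{-\rho_0^2/2}I_0(\rho_0|\Pi X|)$. Since $\ln I_0(x)\le x^2/4$ and $\langle|\Pi X|^2\rangle=\rho_0^2+2$, its relative entropy is at most $\rho_0^4/4$. Hence $\langle D_{\rm tot}\rangle\le1.01$. For $M=10$, the left side of Eq. (S5) is already 1.03 at $\mathcal P=0.7$, so $\mathcal P<0.7$.

For the entangled readout we treat the unsqueezed noise as shot noise, so every source has $\rho^2\ge(85/300)^2/0.101>0.79$. We count photons separately in three detectors and pick the channel with the largest total. Each channel contains 600 modes with $\bar n=0.0025$, and the true one has a mean of at least 19.8 signal photons.

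A thermal mode displaced by $\beta$ has the generating function

$$
\left\langle(1-t)^{a^\dagger a}\right\rangle=\frac{1}{1+\bar nt}\exp\left(-\frac{|\beta|^2t}{1+\bar nt}\right).
$$

The probability that a given wrong channel matches or beats the true one is at most $\langle4^{n_{\rm wrong}-n_{\rm true}}\rangle$. Setting $t=-3$ for the wrong channel and $t=3/4$ for the true one bounds this by $e^{4.51-1.12-14.82}$. Summing over the nine wrong channels gives an error probability below $10^{-4}$.
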